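\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\title{Generalized Hurwitz matrices and fractional powers of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total nonnegativity of the generalized Hurwitz matrix of step $M$ excludes zeros from the sector $|\arg z|<\pi/M$. This paper treats the converse problem. We show that raising the negated zeros of a polynomial with nonnegative coefficients to a power $\gamma<1$ makes minors of all orders nonnegative on sets of Toeplitz columns of density $1-\gamma$. This follows from a characterization of multiply positive polynomials by real zeros of exponential sums. For every $M$ we obtain a sufficient condition on the zeros, which is preserved under products and applies to doubly infinite series. We also show that the least argument of a zero equals $\pi$ times the critical density of columns which can be made totally nonnegative by a factor $(1+z)^n$. For polynomials and $M=3$ we find a necessary and sufficient condition, namely a weighted Fej\'er--Riesz inequality.
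\end{abstract}

\section{Introduction}

\begin{definition}
Given a real series $f(z)=\sum_{k\in\Z}f_kz^k$ and a set $J\subset\Z$, put
\[
T_J(f)=(f_{j-i})_{i\in\Z,\ j\in J}.
\]
The matrix $T(f)=T_\Z(f)$ is the \emph{Toeplitz matrix} of $f$, and $H_M(f)=T_{M\Z}(f)$ is its \emph{generalized Hurwitz matrix} of step $M$. A matrix without negative minors is \emph{totally nonnegative}.
\end{definition}

For $M=1$ and $M=2$, total nonnegativity of $H_M(f)$ can be read off from the zeros. For a polynomial with positive leading coefficient it means that the zeros are real and nonpositive~\cite{AESW}, respectively that they lie in the closed left half-plane~\cite{Asner,Kemperman,HT}. Doubly infinite series were described by Edrei~\cite{Edrei} for $M=1$ and by Dyachenko~\cite{Dy} for $M=2$.

Larger steps were introduced by Goodman and Sun~\cite{GS}, who gave a determinantal test in terms of the coefficients. The same matrices define full interlacing of sequences of polynomials~\cite{AW}. For the zeros there is the following necessary condition.

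\begin{theorem}[\cite{HKK} for polynomials, \cite{Dy} in general]\label{th:known}
If $H_M(f)$, $M\ge2$, is totally nonnegative and has a nonzero minor of order two, then $f$ represents a function without zeros in the sector $|\arg z|<\pi/M$.
\end{theorem}

The converse fails for $M\ge3$. The problem of finding sufficient conditions on the zeros is raised in~\cite[Section~1]{Dy} and again in~\cite[Section~7]{AGT}, where a condition independent of the degree is requested. Our answer uses the following operation.

\begin{definition}
The class $\mathcal G$ consists of the functions
\begin{equation}\label{eq:G}
f(z)=Az^k\prod_{\nu>0}\Big(1+\frac z{x_\nu}\Big)\prod_{\nu<0}\Big(1+\frac{x_\nu}z\Big),
\qquad \sum_{\nu>0}\frac1{|x_\nu|}+\sum_{\nu<0}|x_\nu|<\infty,
\end{equation}
where $A>0$, $k\in\Z$, $x_\nu\notin(-\infty,0]$, and the nonreal $x_\nu$ of each product come in conjugate pairs. The products may be empty, finite or infinite. Let $h>0$ and $h|\arg x_\nu|<\pi$ for all $\nu$. Then $f^{[h]}$ is obtained by replacing each $x_\nu$ with its principal power $x_\nu^h$, provided that the new products converge.
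\end{definition}

This determines $f^{[h]}$ up to a positive constant and a power of $z$, which affect none of our statements. For a polynomial $f=\prod_{\nu=1}^N(z+x_\nu)$ we take $f^{[h]}=\prod_{\nu=1}^N(z+x_\nu^h)$.

\begin{definition}
A polynomial $p$ of degree $N$ is \emph{$r$-times positive} if the minors of $T(p)$ of order at most $r$ are nonnegative. A minor with rows $i_1<\dots<i_K$ and columns $j_1<\dots<j_K$ is \emph{non-trivial} if $0\le j_a-i_a\le N$ for all $a$; all other minors vanish. A set $J\subset\Z$ is \emph{$(\alpha,r)$-sparse} if
\[
\#\big(J\cap(u,v)\big)\le\alpha(v-u)+r\quad\text{for all integers }u<v.
\]
\end{definition}

Our main result turns positivity of a finite order into positivity of all orders.

\begin{theorem}\label{th:main}
Let $p(z)=\prod_{\nu=1}^N(z+x_\nu)$ be a real polynomial with $x_\nu\notin(-\infty,0]$, and let $r\ge1$ be an integer. The following conditions are equivalent:
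\begin{enumerate}
\item[\upshape(a)] $\det(p_{k+j-i})_{i,j=1}^n>0$ for $0\le k\le N$ and $1\le n\le r$.
\item[\upshape(b)] No non-trivial real exponential sum\footnote{Zeros are counted with multiplicities. A value $x_\nu$ repeated $l$ times contributes the terms $x_\nu^s,sx_\nu^s,\dots,s^{l-1}x_\nu^s$.} $\sum_\nu b_\nu x_\nu^s$ has $N$ real zeros $E_0\le\dots\le E_{N-1}$ satisfying
\[
E_b-E_a\le b-a+r\quad\text{for all }a<b.
\]
\item[\upshape(c)] For every $\gamma\in(0,1]$ and every $(1-\gamma,r)$-sparse set $J$, all non-trivial minors of $T_J(p^{[\gamma]})$ are positive.
\end{enumerate}
If $p$ is only assumed to be $r$-times positive, then the matrices in~{\upshape(c)} are totally nonnegative.
\end{theorem}

Condition (a) is the strict form of $r$-times positivity (see Lemma~\ref{lem:fekete}); for $r=1$ it says that the coefficients are positive. Any set of $r$ integers is $(0,r)$-sparse, so the map $p\mapsto p^{[\gamma]}$ preserves $r$-times positivity. Applying (b) to arithmetic progressions recovers Schoenberg's bound~\cite{Sch}, $|\arg x_\nu|<\pi\frac{N-1}{N-1+r}$.

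The set $M\Z$ is $(1/M,1)$-sparse. Its periodicity allows us to relax the hypothesis on the coefficients.

\begin{theorem}\label{th:hurwitz}
Let $M\ge2$, let $f\in\mathcal G$ have no zeros $z\ne0$ with $|\arg z|\le\pi/M$, and write $f^{[M/(M-1)]}(z)=\sum_{k\in\Z}p_kz^k$. Suppose that
\begin{equation}\label{eq:sections}
\sum_{k\equiv i\ (\mathrm{mod}\ M-1)}p_kt^k\ge0\qquad\text{for all $t>0$ and all $i$};
\end{equation}
this holds, in particular, if all $p_k\ge0$. Then $H_M(f)$ is totally nonnegative. So is $H_M(fg)$ for every series $g$ which converges in an annulus and has a totally nonnegative Toeplitz matrix.
\end{theorem}

Condition~\eqref{eq:sections} does not involve the degree and is preserved under products. For $M=2$ it holds automatically, which gives the theorem of Asner and Kemperman. The B-spline symbols $(1+z+\dots+z^{M-1})^n$ correspond to $p=(1+z^{M-1})^n$. The next two statements show that, away from the boundary of the sector, Theorem~\ref{th:known} can be reversed at the cost of adding negative zeros.

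\begin{corollary}\label{cor:multiplier}
Let $0<\varepsilon\le\pi/2$, and let the function~\eqref{eq:G} have no zeros $z\neq0$ with $|\arg z|<\pi/M+\varepsilon$. Put $g(z)=\prod_{\nu>0}(1+z/|x_\nu|)\prod_{\nu<0}(1+|x_\nu|/z)$. Then $H_M(fg^n)$ is totally nonnegative whenever $n/(n+1)\ge\cos\varepsilon$.
\end{corollary}

For polynomials, the powers of $1+z$ suffice, and the set of columns may be arbitrary. Denote the upper uniform density of $J$ by
\[
d(J)=\lim_{\ell\to\infty}\ \sup_u\ \frac{\#(J\cap[u,u+\ell])}{\ell}.
\]

\begin{theorem}\label{th:density}
Let $f$ be a non-constant real polynomial with $f(0)>0$, let $\theta$ be the least value of $|\arg z|$ on its zeros, and let $J\subset\Z$.
\begin{enumerate}
\item[\upshape(a)] If $\pi d(J)<\theta$, then $T_J\big((1+z)^nf\big)$ is totally nonnegative for all large $n$.
\item[\upshape(b)] If $\pi d(J)>\theta$, then there is no real polynomial $g\not\equiv0$ for which $T_J(fg)$ is totally nonnegative.
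\end{enumerate}
\end{theorem}

For a single column, (a) is Poincar\'e's theorem on multipliers giving nonnegative coefficients; for finitely many columns it goes back to Fekete and P\'olya~\cite{FP}. Here one exponent $n$ serves minors of all orders. Thus sectors of every opening less than $2\pi$ are detected by total nonnegativity.

In the first open case, $M=3$, there is an exact criterion which needs no multiplier.

\begin{theorem}\label{th:three}
Let $f$ be a non-constant real polynomial with $f(0)>0$ and without zeros in the sector $|\arg z|\le\pi/3$, and let $p=f^{[3/2]}$. The matrix $H_3(f)$ is totally nonnegative if and only if
\begin{equation}\label{eq:FR}
\left|\int_0^\infty\frac{p(-t)}{p(t)}\,|u(t)|^2\,dt\right|\le\int_{-\infty}^\infty|u(\ii y)|^2\,dy
\end{equation}
for every $u$ in the Hardy space $H^2$ of the right half-plane. The matrices $H_3(f^n)$ are totally nonnegative for all $n\ge1$ if and only if $|p(-t)|\le p(t)$ for $t>0$, that is, if and only if~\eqref{eq:sections} holds.
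\end{theorem}

\begin{remark}
By the Fej\'er--Riesz inequality (see~\cite{Duren}), the bound $|p(-t)|\le2p(t)$ already implies~\eqref{eq:FR}. The last assertion of Theorem~\ref{th:three} shows that, for $M=3$, Theorem~\ref{th:hurwitz} gives the weakest sufficient condition which is preserved under products. For $M\ge4$ we do not obtain an exact criterion without a multiplier. The case $\pi d(J)=\theta$ of Theorem~\ref{th:density} is also left open.
\end{remark}

The proofs in~\cite{HKK,Dy} examine pairs of arithmetic parts of $f$, and this loses information when $M\ge3$. We write the minors as generalized Vandermonde determinants and let their exponents vary over the reals. The key fact is that the first exponents at which such a determinant vanishes return to a lattice. This parallels the classical reduction of the first conjugate point of a differential equation to two-point problems, see~\cite{Coppel}.

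\section{Exponential sums}

Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be a collection of complex numbers closed under conjugation. Let $V$ be the space of real solutions of $\prod_\nu(d/ds-\lambda_\nu)\varphi=0$. A \emph{node set} is a real multiset $E=\{E_0\le\dots\le E_{N-1}\}$. It is \emph{singular} if some non-trivial $\varphi\in V$ vanishes on $E$, with multiplicities. With $\Delta$ denoting the Vandermonde determinant, put
\[
D(\lambda;E)=\frac{\det\big(e^{\lambda_\nu E_a}\big)}{\Delta(\lambda)\Delta(E)}
=\det\big([E_0,\dots,E_a]\varphi_\nu\big)_{a,\nu}.
\]
Here the brackets denote divided differences, and $\varphi_\nu(s)$ is the divided difference of $\mu\mapsto e^{\mu s}$ at $\lambda_1,\dots,\lambda_\nu$. The function $D$ is entire and symmetric in each group of variables. On node sets it is real and vanishes exactly at the singular ones. Moreover,
\begin{equation}\label{eq:D}
D(\lambda;E+t)=e^{t\sum\lambda_\nu}D(\lambda;E),\qquad
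D(t\lambda;E)=D(\lambda;tE),\qquad D(\lambda;0)>0.
\end{equation}
If all $\lambda_\nu$ coincide, then $D$ is positive on all node sets. A set of distinct nodes is singular if and only if there is a real vector $c\ne0$ with
\begin{equation}\label{eq:relation}
\sum_ac_a\varphi(E_a)=0\quad\text{for all }\varphi\in V.
\end{equation}
Equivalently, $\sum_ac_ae^{\mu E_a}$ vanishes at $\mu=\lambda_1,\dots,\lambda_N$, with multiplicities.

Call $E$ \emph{$\rho$-admissible} if $E_b-E_a\le b-a+\rho$ for all $a<b$. Up to translations, such sets form a compact family. If $E$ is $\rho$-admissible and $0\le t\le1$, then $tE$ is $(t\rho+t-1)$-admissible.

\begin{lemma}\label{lem:key}
Let $N\ge2$, suppose that singular sets exist, and let $\rho$ be the least number for which one of them is $\rho$-admissible. Then there are a singular $\rho$-admissible set $0=E_0<E_1<\dots<E_{N-1}$ and a relation~\eqref{eq:relation} with the following properties:
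\begin{enumerate}
\item[\upshape(i)] $\partial D/\partial E_0\ne0$ at $E$, and $c_{N-1}\ne0$.
\item[\upshape(ii)] If $\rho\ge1$, then $E_a\in\{a,a+\rho\}$ whenever $c_a\ne0$.
\item[\upshape(iii)] If $\rho>1$, then there is $k\in\{1,\dots,N-1\}$ such that $E_a=a+\rho$ and $(-1)^ac_a\ge0$ for $a\ge k$, while $E_a=a$ for those $a<k$ with $c_a\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of coinciding nodes is not singular, so $\rho>-1$. Below, admissible means $\rho$-admissible. If $E$ is admissible, then $tE$ is not singular for $0\le t<1$. Hence $D\ge0$ on admissible sets.

For two points $x<y$ of a multiset, define their \emph{excess}
\[
e(x,y)=y-x-1-\#\{\text{nodes in }(x,y)\}.
\]
Admissibility means that all excesses are at most $\rho$. Call the pair \emph{tight} if $e(x,y)=\rho$. We use two operations. Both keep a set admissible and create no new tight pairs.

\emph{Exchange.} Add a node $w\in[E_0,E_{N-1}]$ and delete one copy of the first or of the last node. Indeed, if $w$ is a new point, then any pair containing it has smaller excess than the pair obtained by moving this endpoint outwards to the next old point. Old pairs surrounding $w$ cease to be tight. The deletion does not change the excess of any remaining pair.

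\emph{Small shift.} Call a node \emph{movable} if it is multiple or belongs to no tight pair. One copy of it can be shifted slightly in either direction. For a simple node this is clear. If one copy of a multiple node $w$ goes to $w+\varepsilon$, no old excess grows. The new excesses $e(x,w+\varepsilon)$ and $e(w+\varepsilon,y)$ are smaller than the old $e(x,w)$ and $e(w,y)$, and $e(w,w+\varepsilon)=\varepsilon-1<\rho$. The other direction is symmetric.

Among the singular admissible sets, take those with the fewest tight pairs. Among these, take those with the fewest nodes in $(-\infty,x_*]$, where $x_*$ is the least point occurring in a tight pair. Among these, choose $E$ with the most distinct points, and translate it so that $E_0=0$.

\emph{Step 1: the nodes are distinct.}
Let $E'$ arise by deleting one copy of a node $w$. Expanding the determinant along the row containing the variable node $s$ gives
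\begin{equation}\label{eq:one-node}
D\big(\lambda;E'\cup\{s\}\big)=\psi_w(s)\Big/\prod_{x\in E'}(s-x),
\end{equation}
where $\psi_w\in V$ vanishes on $E$. Call $w$ \emph{idle} if $\psi_w\equiv0$, that is, if the conditions of vanishing on $E'$ are linearly dependent. An idle node can be put anywhere, and the set remains singular.

Neither $E_0$ nor $E_{N-1}$ is idle, since exchanging it for a point inside a tight pair would lower the number of tight pairs. Therefore the function $\varphi\in V$ vanishing on $E$ is unique up to a factor. Suppose that $w$ is movable and not idle. Then the function~\eqref{eq:one-node} is nonnegative near $w$ and vanishes at $w$. This zero is multiple, so $\varphi$ vanishes on the multiset $E\cup\{w\}$.

The function $\varphi$ cannot vanish on $E\cup\{E_{N-1}\}$. Otherwise we could exchange $E_0$ for another copy of $E_{N-1}$, lowering either the number of tight pairs or the number of nodes in $(-\infty,x_*]$. Hence $E_{N-1}$ is not movable: it is simple and belongs to a tight pair. It follows that $\varphi$ cannot vanish on $E\cup\{w\}$ for any $w\in[E_0,E_{N-1})$ either, because exchanging $E_{N-1}$ for $w$ would destroy a tight pair.

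Thus \emph{every movable node is idle}. In particular, $E_0$ is simple and belongs to a tight pair. A multiple node would be idle, and a small shift of one copy would increase the number of distinct points. So the nodes are distinct. They are simple zeros of $\varphi$, and there are no others in $[E_0,E_{N-1}]$. Consequently, the numbers $\varphi'(E_a)$ are nonzero and alternate in sign.

The matrix of values of a basis of $V$ at the nodes has rank $N-1$. The relation~\eqref{eq:relation} is therefore unique up to a factor, and $c_a=0$ exactly when $E_a$ is idle. Since the adjugate matrix has rank one,
\begin{equation}\label{eq:gradient}
\frac{\partial D}{\partial E_a}=\varkappa\,c_a\varphi'(E_a),\qquad a=0,\dots,N-1,
\end{equation}
with a constant $\varkappa\ne0$. This proves (i).

\emph{Step 2: the lattice structure.}
Let $\rho\ge1$ and $\delta_a=E_a-a$. Then
\[
\delta_0=0,\qquad\delta_{a+1}>\delta_a-1,\qquad\delta_b-\delta_a\le\rho\quad(a<b),
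\]
with equality in the last relation exactly for the tight pairs. All $\delta_a$ are at most $\rho$, and this value is attained because $E_0$ belongs to a tight pair. We claim that the following is impossible:
\begin{equation}\label{eq:impossible}
\delta_b=\rho>\delta_{b+1},\quad\text{and either $\rho>1$ or $\delta_a<\rho$ for all $a>b$.}
\end{equation}
Assume~\eqref{eq:impossible}. Then $\delta_a\ge0$ for $a\le b$, and $\rho-1<\delta_{b+1}<\rho$. Hence $E_{b+1}$ belongs to no tight pair, so it is idle. Put it at $E_b-\varepsilon$ for a small $\varepsilon>0$. After reordering, $\delta_b$ and $\delta_{b+1}$ become $\rho-\varepsilon$ and $\rho-1$, and the other $\delta_a$ do not change. By the second part of~\eqref{eq:impossible}, every pair involving the index $b$ or $b+1$ now has excess less than $\rho$. The new set is singular and admissible, and it has lost the tight pair with indices $0,b$. This contradicts the choice of $E$.

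Applying the claim to the last index $b$ with $\delta_b=\rho$ shows that $\delta_{N-1}=\rho$. Thus $0\le\delta_a\le\rho$ for all $a$, and a node in a tight pair has $\delta_a\in\{0,\rho\}$. The other nodes are idle, which proves (ii).

If $\rho>1$, let $k$ be the first index with $\delta_k=\rho$. The claim gives $\delta_a=\rho$ for all $a\ge k$. Each of these nodes can be shifted slightly to the left without losing admissibility, so $\partial D/\partial E_a\le0$ for $a\ge k$. Now~\eqref{eq:gradient} yields (iii), after changing the sign of $c$ if necessary.
\end{proof}

\section{Total nonnegativity and sparse columns}

With a real polynomial $f=\prod_{\nu=1}^N(z+x_\nu)$, $x_\nu\notin(-\infty,0]$, we associate the principal logarithms $\lambda_\nu=\log x_\nu$, and we speak of node sets singular \emph{for $f$}. Let $J_0\subset\{0,\dots,N+K-1\}$ have $K$ elements, and let $E$ be its complement in this range. The dual Jacobi--Trudi formula~\cite[Section~I.3]{Mac} reads
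\begin{equation}\label{eq:JT}
\det(f_{j-i})_{0\le i<K,\ j\in J_0}=\frac{\det\big(x_\nu^{E_a}\big)}{\Delta(x)}
=\Delta(E)\,\frac{\Delta(\lambda)}{\Delta(x)}\,D(\lambda;E).
\end{equation}
The factor $\Delta(\lambda)/\Delta(x)$ is positive. Indeed, it remains real and nonzero when $\lambda$ is replaced by $t\lambda$, $0\le t\le1$, and it equals $1$ at $t=0$.

We need a banded form of Fekete's lemma~\cite{FP}; for $J=M\Z$ compare~\cite[Theorem~2.1]{GS}.

\begin{lemma}\label{lem:fekete}
Let $f$ be a polynomial of degree $N$, and let $r\le\infty$. Suppose that the non-trivial minors of order at most $r$ formed by consecutive rows and consecutive columns of $T_J(f)$ are positive. Then all non-trivial minors of $T_J(f)$ of order at most $r$ are positive.
\end{lemma}

\begin{proof}
We use induction on the order $K$, and then on the number of skipped rows and columns. Consider a non-trivial minor $[I;L]$ with rows $i_1<\dots<i_K$ and columns $j_1<\dots<j_K$. If $j_a-i_{a+1}<0$ or $j_{a+1}-i_a>N$ for some $a$, then its matrix is block triangular and the induction hypothesis applies to the blocks.

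Otherwise, suppose that a row $l$ with $i_1<l<i_K$ is skipped. For $\Omega=I\cup\{l\}$ and $L'=L\setminus\{j_K\}$, Fekete's identity gives
\[
[I;L]\,[\Omega\setminus\{i_1,i_K\};L']
=[\Omega\setminus\{i_1\};L]\,[I\setminus\{i_K\};L']+[\Omega\setminus\{i_K\};L]\,[I\setminus\{i_1\};L'].
\]
In each of the five other minors, the $a$th row lies between $i_{a-1}$ and $i_{a+1}$ (where $i_0=i_1$ and $i_{K+1}=i_K$), so these minors are non-trivial. They have smaller order or skip fewer rows. Hence they are positive, and so is $[I;L]$. A skipped column is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:one}
If all $N+1$ coefficients of a monic polynomial $p$ of degree $N\ge2$ are positive, then no $1$-admissible set is singular for $p$.
\end{lemma}

\begin{proof}
The polynomials $p_\tau=(1-\tau)(z+1)^N+\tau p$, $0\le\tau\le1$, have positive coefficients. Their zeros avoid $[0,\infty)$, so the corresponding function $D$ depends continuously on $\tau$. It is positive at $\tau=0$.

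If the lemma fails, take the least $\tau$ for which $D$ vanishes on a $1$-admissible set. For this $\tau$ we have $D\ge0$ on all $1$-admissible sets, and $\rho\le1$ in Lemma~\ref{lem:key}. If $\rho<1$, then by (i) a small shift of $E_0$ gives a $1$-admissible set with $D<0$. Thus $\rho=1$. By (ii), $\sum_ac_ax^{E_a}$ is a nonzero polynomial of degree at most $N$ with at most $N$ terms. It is divisible by $p_\tau(-x)$, which has degree $N$ and $N+1$ terms. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a)$\implies$(b). For $N=1$ there is nothing to prove. Let $N\ge2$, and suppose that (b) fails. By Lemma~\ref{lem:one}, the number $\rho$ of Lemma~\ref{lem:key} satisfies $1<\rho\le r$. Property (iii) provides a function
\[
C(x)=\sum_{a<k}c_ax^a+\sum_{a=k}^{N-1}c_ax^{a+\rho}
\]
which vanishes at $x_1,\dots,x_N$ with multiplicities. If $\rho$ is an integer, then~\eqref{eq:JT} with $J_0=\{k,\dots,k+\rho-1\}$ gives $\det(p_{k+j-i})_{i,j=1}^\rho=0$, contrary to (a).

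Let $\rho$ be non-integer and $n=\lceil\rho\rceil$, so that $2\le n\le r$. The function $S(z)=C(-z)/p(z)$ is holomorphic outside $[0,\infty)$. On the upper side of the cut,
\[
\sigma(t):=\Im S(t+\ii0)=-\frac{\sin\pi\rho}{p(t)}\sum_{a=k}^{N-1}(-1)^ac_at^{a+\rho}
\]
is nonzero and has a constant sign. Let $\sum_js_jz^j$ be the Taylor series of $\sum_{a<k}c_a(-z)^a/p(z)$. Then
\[
S(z)=\sum_{j<k+n}s_jz^j+O(|z|^{k+\rho})\quad(z\to0),\qquad S(z)=O(|z|^{\rho-1})\quad(z\to\infty).
\]
Integrating $S(z)z^{-j-1}$ over a keyhole contour, we find
\[
s_j=\frac1\pi\int_0^\infty\sigma(t)\,t^{-j-1}\,dt\qquad\text{for }n-1\le j\le k+n-1.
\]
So these $s_j$ are nonzero and have the same sign.

The product $p(z)\sum_js_jz^j$ is a polynomial of degree less than $k$. Therefore the vectors $v_j=(p_{k-j},\dots,p_{k+n-1-j})$ satisfy $\sum_{j=0}^{k+n-1}s_jv_j=0$, and hence
\[
\sum_{j=n-1}^{k+n-1}s_j\det(v_0,\dots,v_{n-2},v_j)=0.
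\]
These determinants are minors of $T(p)$ of order $n$. They are nonnegative by (a) and Lemma~\ref{lem:fekete}, and the one with $j=n-1$ is positive by (a). This is a contradiction.

(b)$\implies$(c). If $E$ is $r$-admissible, then so is $tE$ for $0\le t\le1$. Thus (b) and~\eqref{eq:D} give $D(\lambda;E)>0$. Consider a non-trivial minor of $T_J(p^{[\gamma]})$ with consecutive rows. After a translation it has the form~\eqref{eq:JT}, where $J_0$ is $(1-\gamma,r)$-sparse. The complement $E$ satisfies
\[
E_b-E_a=b-a+\#\big(J_0\cap(E_a,E_b)\big)\le b-a+(1-\gamma)(E_b-E_a)+r.
\]
This says that $\gamma E$ is $r$-admissible. Hence $D(\gamma\lambda;E)=D(\lambda;\gamma E)>0$, and the minor is positive. Lemma~\ref{lem:fekete} now gives (c).

(c)$\implies$(a). Take $\gamma=1$, and let $J$ consist of $n$ consecutive integers.

Finally, let $p$ be $r$-times positive and $g=(z+1/\varepsilon)^N$, $\varepsilon>0$. Condition (b) holds for $g$ with every $r$, so all non-trivial minors of $T(g)$ are positive. Expand the determinant in (a) for the product $pg$ by the Cauchy--Binet formula. All terms are nonnegative. One of them is $p_0^n\det(g_{k+j-i})$ if $k\le N$, or $p_N^n\det(g_{k-N+j-i})$ if $N\le k\le2N$. So $pg$ satisfies (a), and $T_J\big((1+\varepsilon^\gamma z)^Np^{[\gamma]}\big)$ is totally nonnegative. It remains to let $\varepsilon\to0$.
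\end{proof}

\section{Proofs of Theorems~\ref{th:hurwitz}, \ref{th:density} and~\ref{th:three}}

We first record a known fact on multipliers, cf.~\cite{FP}, in the form which we need.

\begin{lemma}\label{lem:polya}
Let a monic polynomial $p$ be positive on $[0,\infty)$, and let $r\ge1$. Then $(1+z)^np$ satisfies condition~{\upshape(a)} of Theorem~\ref{th:main} for all large $n$.
\end{lemma}

\begin{proof}
Let $N=\deg p$ and $p_\tau=(1-\tau)(1+z)^N+\tau p$. The condition holds for $(1+z)^np_0$. If the lemma fails, then for infinitely many $n$ one of the determinants in (a), of a fixed order $l\le r$, vanishes for some $(1+z)^np_{\tau_n}$. So there is a polynomial $h_n$ of degree less than $l$ and of unit norm with the following property. If $G=p_{\tau_n}h_n$, $e=N+l-1$ and $L=n+e$, then $(1+z)^nG$ has $l$ consecutive zero coefficients with indices in $[0,L]$.

In terms of falling factorials, the $k$th coefficient of $(1+z)^nG$ equals
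\[
\binom Lk\sum_{j=0}^eG_j\,\frac{(k)_j\,(L-k)_{e-j}}{(L)_e}.
\]
Pass to a subsequence along which $\tau_n\to\tau$ and $h_n\to h\ne0$. As a polynomial in $u=k/L$, the sum tends to
\[
(1-u)^Np_\tau\Big(\frac u{1-u}\Big)\cdot(1-u)^{l-1}h\Big(\frac u{1-u}\Big).
\]
The limit must have at least $l$ zeros in $[0,1]$, counted with multiplicities. However, its first factor is positive there, and the second is a nonzero polynomial of degree less than $l$.
\end{proof}

Fix $M\ge2$, and put $q=M-1$ and $\gamma=q/M$. Call a node set \emph{periodic} if it consists of successive elements of $\Z\setminus M\Z$. Since $M\Z$ is $(1/M,1)$-sparse, $\gamma E$ is $1$-admissible for every periodic $E$. For a polynomial $f$ of degree $N$, introduce the submatrices
\[
B_s(f)=(f_{s+Mj-i})_{0\le i,j\le\lfloor(N-s)/q\rfloor},\qquad0\le s\le\min(q-1,N),
\]
of $H_M(f)$. By~\eqref{eq:JT}, $\det B_s(f)$ is a positive multiple of $D(\lambda;E)$, where $E$ consists of the first $N$ nonnegative integers not congruent to $s$ modulo $M$. This is a translate of a periodic set.

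\begin{lemma}\label{lem:path}
Let $f_\tau$ be monic polynomials of degree $N$, positive on $[0,\infty)$, which depend continuously on $\tau$ in an interval. Suppose that no periodic set is singular for any $f_\tau$. If all non-trivial minors of $H_M(f_\tau)$ are positive for one $\tau$, then they are positive for every $\tau$.
\end{lemma}

\begin{proof}
Each non-trivial minor formed by consecutive rows and columns of $H_M(f_\tau)$ is a principal minor of some $B_s(f_\tau)$. By Lemma~\ref{lem:fekete}, the property in question is equivalent to positivity of all principal minors of these finitely many matrices. So it holds on an open set of $\tau$. At a limit point of this set, each $B_s(f_\tau)$ is totally nonnegative and nonsingular. All principal minors of such a matrix are positive~\cite[Chapter~1]{Pinkus}. Hence the set is also closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hurwitz}]
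First let $p=f^{[1/\gamma]}$ be a monic polynomial of degree $N$ with $p(0)>0$. If $N<q$, then~\eqref{eq:sections} says that all $p_k\ge0$, and Theorem~\ref{th:main} applies. Let $N\ge q$, and put
\[
p_\tau=\frac{p+\tau(1+z+\dots+z^N)}{1+\tau}=\sum_{i=0}^{q-1}z^iQ_{i,\tau}(z^q),\qquad f_\tau=p_\tau^{[\gamma]},\qquad\tau>0.
\]
By~\eqref{eq:sections}, $Q_{i,\tau}$ is positive on $[0,\infty)$ and has degree exactly $\lfloor(N-i)/q\rfloor$. Lemma~\ref{lem:polya} with $r=1$ shows that all coefficients of $\widetilde p=(1+z^q)^np_\tau$ are positive for some $n=n(\tau)$.

Suppose that a periodic set $E$ is singular for $f_\tau$. Then $\gamma E$ is singular for $p_\tau$, so a non-trivial sum $C(x)=\sum_ac_ax^{\gamma E_a}$ vanishes at the zeros of $p_\tau(-x)$. The function $(1+(-x)^q)^nC(x)$ vanishes at the zeros of $\widetilde p(-x)$, with multiplicities. Its exponents are $\gamma(E_a+Ml)$, $0\le l\le n$. They belong to $\gamma\widetilde E$ for a periodic set $\widetilde E$ of $N+nq$ nodes. Thus $\gamma\widetilde E$ is singular for $\widetilde p$, contrary to Lemma~\ref{lem:one}.

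For large $\tau$ the coefficients of $p_\tau$ are positive, so all non-trivial minors of $H_M(f_\tau)$ are positive by Theorem~\ref{th:main}. Lemma~\ref{lem:path} extends this to all $\tau>0$. Letting $\tau\to0$ proves the assertion for polynomials, and hence for Laurent polynomials.

In the general case we use the following standard fact; see~\cite[Chapter~I]{Levin} and apply it at $0$ and at $\infty$. Let $0<\beta<1$, and let $F\not\equiv0$ be holomorphic for $z\ne0$. Then $|F(z)|\le B(|z|)$ for a function $B\ge1$ with
\begin{equation}\label{eq:growth}
\int_1^\infty\big(\log B(t)+\log B(1/t)\big)\,t^{-1-\beta}\,dt<\infty
\end{equation}
if and only if $F$ is a monomial times canonical products of genus zero in $z$ and $1/z$ whose zeros $w$ satisfy $\sum\min(|w|,1/|w|)^\beta<\infty$. In this case one such $B$ majorizes all partial products.

The function $p$ has this property with $\beta=\gamma$. Write $p=\sum_{i<q}z^iQ_i(z^q)$. Each summand is a linear combination of rotations of $p$, so each $Q_i\not\equiv0$ has the property with $\beta=\gamma/q$. Let $Q_{i,n}$ be its partial product over the zeros with $1/n\le|w|\le n$; put $Q_{i,n}=0$ if $Q_i\equiv0$. The positive zeros of $Q_i$ have even multiplicities, so $Q_{i,n}\ge0$ on $(0,\infty)$. The Laurent polynomials
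\[
P_n(z)=\frac1n+\sum_{i<q}z^iQ_{i,n}(z^q)
\]
are therefore positive on $(0,\infty)$ and satisfy~\eqref{eq:sections}. They tend to $p$ locally uniformly, and they have a common majorant satisfying~\eqref{eq:growth} with $\beta=\gamma$.

Split the zeros of $p$ and $P_n$ into two products by a circle $|z|=t_0$ on which $p\ne0$. For large $n$, Jensen's formula bounds the sum $\sum_{t_0<|w|<t}\log(t/|w|)$ over the zeros of $P_n$ by $\log B(t)+O(1+|\log t|)$, uniformly in $n$. Consequently,
\[
\sum_{|w|>R}|w|^{-\gamma}=\gamma^2\int_R^\infty\sum_{R<|w|<t}\log\frac t{|w|}\ \frac{dt}{t^{1+\gamma}}\longrightarrow0\qquad(R\to\infty)
\]
uniformly in $n$. The same holds for $\sum_{|w|<1/R}|w|^\gamma$. In compact annuli the zeros of $P_n$ tend to those of $p$. Hence, after normalization by positive constants and powers of $z$, the functions $P_n^{[\gamma]}$ tend to $f$ locally uniformly. Their Laurent coefficients converge, so $H_M(f)$ is totally nonnegative.

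The last assertion follows from the identity $H_M(fg)=T(g)H_M(f)$ and the Cauchy--Binet formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiplier}]
A conjugate pair of zeros of $f$ contributes to $(fg^n)^{[1/\gamma]}$ the factor
\[
(1+2y\cos\psi+y^2)(1+y)^{2n},
\]
where $y$ is a positive multiple of $z^{\pm1}$ and $\cos\psi\ge-\cos\varepsilon$. For $0\le k\le2n$, the coefficient of $y^{k+1}$ divided by $\binom{2n}k$ is
\[
\frac{2n-k}{k+1}+\frac k{2n-k+1}+2\cos\psi\ge\frac{2n}{n+1}-2\cos\varepsilon\ge0.
\]
The two extreme coefficients equal $1$. Real zeros also contribute factors with nonnegative coefficients, so Theorem~\ref{th:hurwitz} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:density}]
(a) Choose $\alpha$ with $d(J)<\alpha<\theta/\pi$. Then $J$ is $(\alpha,r)$-sparse for some integer $r\ge1$. We may assume that $f$ is monic. The polynomial $p=f^{[1/(1-\alpha)]}$ is defined and positive on $[0,\infty)$. By Lemma~\ref{lem:polya}, $(1+z)^np$ satisfies condition (a) of Theorem~\ref{th:main} for large $n$. Since $\big((1+z)^np\big)^{[1-\alpha]}=(1+z)^nf$, condition (c) gives the result.

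(b) Suppose that $T_J(F)$ is totally nonnegative, where $F=fg$ has degree $N$. Let $J\cap[u,u+\ell]$ have $K\geq1$ elements, where $u,\ell$ are integers. The corresponding columns, restricted to the rows $u-N\le k\le u+\ell$, form a totally nonnegative matrix of rank $K$. By a theorem of Gantmacher and Kre\u{\i}n~\cite[Chapter~V]{GK}, a vector without zero entries which is orthogonal to the columns of such a matrix has at least $K$ sign changes.

Let $z_0$ be a zero of $f$ with argument $\theta$. The vector with entries $\Im(e^{\ii\chi}z_0^{-k})$ is orthogonal to these columns, and for a suitable real $\chi$ it has no zero entries. It has at most $(\ell+N)\theta/\pi+1$ sign changes. Thus $K\le(\ell+N)\theta/\pi+1$, which gives $\pi d(J)\le\theta$.
\end{proof}

We turn to $M=3$. Let $f$ and $p$ be as in Theorem~\ref{th:three}, and put $N=\deg f$ and $m(t)=p(-t)/p(t)$. Let $\mathcal A$ be the self-adjoint operator in $L^2(\R)$ which multiplies the Fourier transform by $2\cosh\pi\xi$. By the Paley--Wiener theorem, its domain is the Hardy space of the strip $|\Im\zeta|<\pi$, and
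\[
(\mathcal AU)(\zeta)=U(\zeta+\ii\pi)+U(\zeta-\ii\pi).
\]
Its form domain is the Hardy space of the strip $|\Im\zeta|<\pi/2$. The substitution $U(\zeta)=e^{\zeta/2}u(e^\zeta)$ identifies this space with $H^2$ of the right half-plane, and turns the quadratic form of $\mathcal A$ into $\int|u(\ii y)|^2dy$. So~\eqref{eq:FR} states that both operators
\[
\mathcal A_\pm(f)=\mathcal A\mp m(e^\zeta)
\]
are nonnegative. We have $\mathcal A\ge2$, and $|m(e^\zeta)|\to1$ as $\zeta\to\pm\infty$. Multiplication by a continuous function vanishing at infinity is compact relative to $\mathcal A$. Hence the spectra of $\mathcal A_\pm(f)$ below $1$ consist of eigenvalues.

\begin{lemma}\label{lem:kernel}
One of the operators $\mathcal A_\pm(f)$ has a non-trivial kernel if and only if some periodic set is singular for $f$, that is, if and only if $\det B_0(f)\det B_1(f)=0$. A nonzero element of either kernel has no real zero of multiplicity $N$ or more.
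\end{lemma}

\begin{proof}
Let $\mathcal A_\pm(f)U=0$ and $C(\zeta)=p(-e^\zeta)U(\zeta)$. The equation becomes
\begin{equation}\label{eq:difference}
C(\zeta+\ii\pi)+C(\zeta-\ii\pi)=\pm C(\zeta).
\end{equation}
By Morera's theorem, this relation continues $C$ to an entire function. It has period $6\pi\ii$, because $y^2\mp y+1$ divides $y^6-1$. Thus $C(\zeta)=\sum_{s\in\Z/3}c_se^{s\zeta}$, and $c_s\ne0$ is possible only if $2\cos\pi s=\pm1$.

The functions $x\mapsto C(x+\ii y)/(1+e^{Nx})$ are bounded in $L^2(\R)$ for $|y|\le\pi$, and by~\eqref{eq:difference} for all $y$. Averaging against $e^{-\ii sy}$ over a period shows that $c_se^{sx}/(1+e^{Nx})$ is square integrable. So $c_s\ne0$ also requires $0<s<N$. This leaves the first $N$ elements of
\[
\tfrac13+\tfrac23\{0,2,3,5,6,\dots\}\qquad\text{or of}\qquad\tfrac23\{1,2,4,5,7,\dots\},
\]
for the upper and the lower sign, respectively. Up to translations, these are the two sets $\frac23E$ with $E$ periodic; they correspond to $B_1(f)$ and $B_0(f)$. The function $C$ vanishes at the zeros of $p(-e^\zeta)$ in the strip $|\Im\zeta|<\pi$. So if $U\neq0$, then $\frac23E$ is singular for $p$, and $E$ is singular for $f$.

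Conversely, a singular periodic set gives such a sum $C\not\equiv0$. The quotient $U=C/p(-e^\zeta)$ is holomorphic in the closed strip and decays exponentially, so it belongs to the kernel.

The last assertion holds because a non-trivial sum of $N$ distinct exponentials has no zero of multiplicity $N$ or more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
By Lemma~\ref{lem:polya}, we can fix $n\ge N$ such that $(1+z)^{2n}p$ has positive coefficients. For $0<\tau\le1$, put $f_\tau=(1+\tau z)^{2n}f$. Passing from $f$ to $f_\tau$ replaces $m$ by $m\,b_\tau^{2n}$, where
\[
b_\tau(t)=\frac{1-\tau^{3/2}t}{1+\tau^{3/2}t}
\]
is a Blaschke factor of the right half-plane. At $\tau=1$ we have $|m\,b_1^{2n}|\le1$, so $\mathcal A_\pm(f_1)\ge1$. Also, all non-trivial minors of $H_3(f_1)$ are positive by Theorem~\ref{th:main}.

Suppose that $H_3(f)$ is totally nonnegative. Apply the Cauchy--Binet formula to
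\[
H_3(f_\tau)=T\big((1+\tau z)^{2n}\big)H_3(f).
\]
It shows that each $\det B_s(f_\tau)$ is a polynomial in $\tau$ with nonnegative coefficients. This polynomial is positive at $\tau=1$, hence on $(0,1]$. By Lemma~\ref{lem:kernel}, zero is never in the spectrum of $\mathcal A_\pm(f_\tau)$. The bottom of the spectrum depends continuously on $\tau\in(0,1]$, since $m\,b_\tau^{2n}$ does so in the uniform norm. Therefore it stays positive, and~\eqref{eq:FR} holds for every $f_\tau$. Dominated convergence as $\tau\to0$ gives~\eqref{eq:FR} for $f$.

Conversely, assume~\eqref{eq:FR}. Multiplication by $b_\tau^n$ is an isometry of $H^2$. So the quadratic form of $\mathcal A_\pm(f_\tau)$ at $U$ equals that of $\mathcal A_\pm(f)$ at $W=b_\tau(e^\zeta)^nU$. If $\mathcal A_\pm(f_\tau)U=0$, then the nonnegative form of $\mathcal A_\pm(f)$ vanishes at $W$, and thus $\mathcal A_\pm(f)W=0$. The function $W$ has a real zero of multiplicity at least $n\ge N$, so $U=0$ by Lemma~\ref{lem:kernel}. By the same lemma, no periodic set is singular for $f_\tau$. Lemma~\ref{lem:path}, applied to the monic multiples of $f_\tau$, now shows that $H_3(f_\tau)$ is totally nonnegative for $0<\tau\le1$. Letting $\tau\to0$, we get the same for $H_3(f)$.

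Finally, the weight corresponding to $f^n$ is $m^n$. If $|m|\le1$, then~\eqref{eq:FR} holds for all powers because $\mathcal A\ge2$. If $|m|>1$ somewhere, then $\int_0^\infty m^{2n}|u|^2dt\to\infty$ for each fixed $u\ne0$, and~\eqref{eq:FR} fails for large even powers.
\end{proof}

\end{document}
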